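# Irreducible quantum principal bundles and the Jones index over Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum principal bundles with trivial relative commutant are constructed over the first Weyl algebra. The quantum group $SU_\mu(2)$, $0<\mu\le1$, is shown to be the structure group of such a bundle if and only if $\mu+\mu^{-1}$ is an integer. The same criterion is established over the skew field of every generalized Weyl algebra $\mathcal B(p;q,r)$ with $q$ transcendental, or with $q=1$ and $r\ne0$. The free unitary quantum groups that occur over the Weyl algebra are determined, and the Jones indices of its bimodules are shown to be exactly $1$ and the composite numbers. The construction rests on the fact that the bimodule $\mathbb C[s,t]\exp(st^N-s^Nt)$ generates a Temperley–Lieb category.

## 1. Introduction

The subject of this article is the range of quantum groups that can be structure groups of principal bundles over *generalized Weyl algebras* [3]. For complex numbers $q\neq0$ and $r$, and a non-zero polynomial $p$, the algebra $\mathcal B(p;q,r)$ has generators $x,y,z$ and relations
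$$xy=p(qz+r),\quad yx=p(z),\quad xz=(qz+r)x,\quad yz=q^{-1}(z-r)y .$$
The basic example is the first Weyl algebra $\mathcal A=\mathcal B(z;1,-1)$, in which $yx-xy=1$.

Brzeziński [5] constructed circle bundles over a class of these algebras and distinguished the associated line bundles by the Chern–Connes pairing. Over $\mathcal A$ this pairing sees only the rank, and projective modules of rank at least two are free [18], so one has to use the bimodule structure. We call a bundle *irreducible* if only the scalars in its total algebra commute with the base. This condition excludes products, and it is the algebraic form of minimality of an action on a factor.

Earlier results on the Weyl algebra point towards rigidity. Finite-dimensional Hopf algebras act on it only through groups [6], it is not the fixed ring of a non-trivial finite group of automorphisms of a domain [19], and its finite endomorphisms are invertible [11]. Classical structure groups do arise from differential Galois theory, for instance $SL_2$ from the Airy equation [9]. For von Neumann factors the situation is the opposite: free products realize the Temperley–Lieb category at every index greater than four [15] and give minimal actions of $SU_\mu(2)$ for all $\mu$ [21].

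We show that the Weyl algebra has genuinely quantum bundles, but only for a discrete set of parameters (see Theorem 5.1). An irreducible $SU_\mu(2)$-bundle exists exactly when $\mu+\mu^{-1}$ is an integer. The same holds over the skew field of $\mathcal B(p;q,r)$ if $q$ is transcendental or if $q=1$, $r\neq0$. The free unitary quantum group $U_F^+$ occurs over $\mathcal A$ exactly when the square of the quantum dimension of its fundamental representation is a composite integer. In particular every $U_N^+$ occurs, and so does the quantum permutation group $S_N^+$ for composite $N$. We also obtain the counterpart for $\mathcal A$ of Jones' index theorem [8]: the possible indices are $1$ and the composite numbers.

The restrictions come from a formula expressing the index as the product of the left and right ranks (see Proposition 3.2). The main work is in the construction. We count the central elements in all tensor powers of explicit bimodules by turning them into functions on closed walks in a tree, and then letting branches of the tree collide (see Theorem 4.2). An appendix contains the elementary fact about functions on a cube that controls such a collision.

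## 2. Preliminaries

### 2.1. Conventions and notation

Algebras are unital and, unless stated otherwise, complex. Bimodules over an algebra $B$ are central over the scalars and are tensored over $B$. We write $Z(M)$ for the space of elements of $M$ that commute with $B$. A bimodule is *finite* if it is finitely generated and projective on both sides.

**Lemma 2.1.** *Let $B$ be a noetherian domain over a field, with skew field $D$, and let $M$ be a finite bimodule. Then $D\otimes_BM=M\otimes_BD$ is a $D$-bimodule, and this construction preserves tensor products. If $B$ is simple, then $Z(D\otimes_BM)=Z(M)$.*

*Proof.* Right multiplication by a non-zero element of $B$ is injective, hence bijective, on the finite-dimensional space $D\otimes_BM$. By symmetry both localizations equal $D\otimes_BM\otimes_BD$, and the first assertions follow. If $m$ is central, then $\{b\in B: bm\in M\}$ is a non-zero two-sided ideal. ∎

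### 2.2. Principal bundles and associated bimodules

A *dual pair* $(M,M')$ is a pair of bimodules with maps $\mathrm{coev}:B\to M\otimes M'$ and $\mathrm{ev}:M'\otimes M\to B$ satisfying the zigzag identities. Equivalently, $M$ is finitely generated and projective on the right, and $M'\cong\operatorname{Hom}_{-B}(M,B)$. If $(M',M)$ is also a dual pair, with maps $\mathrm{coev}'$ and $\mathrm{ev}'$, we call $M'$ a *two-sided dual* of $M$. The maps $\mathrm{ev}\circ\mathrm{coev}'$ and $\mathrm{ev}'\circ\mathrm{coev}$ are the *loops*. If $\operatorname{End}(M)=Z(B)=\mathbb C$, the product of the loops does not depend on any choices. It is the *Jones index* of $M$.

Let $G$ be a compact quantum group with Hopf algebra $H$. A *principal $G$-bundle* over $B$ is an $H$-Galois extension $B\subseteq P$. Sending a representation $V$ to the associated bimodule $P\square_HV$ gives a tensor functor from $\operatorname{Rep}G$ to finite $B$-bimodules. Every such linear functor arises from a bundle, which is recovered as $P=\bigoplus_V(P\square_HV)\otimes V^*$, the sum being over irreducible $V$ [22], [17]. The centralizer of $B$ in $P$ is $\bigoplus_VZ(P\square_HV)\otimes V^*$. By duality, the bundle is therefore irreducible if and only if the functor is fully faithful.

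We use the following descriptions of representation categories. In the first two, direct sums and summands are adjoined.

- $\operatorname{Rep}SU_\mu(2)$, $0<\mu\le1$, is the Temperley–Lieb category. It is freely generated by a dual pair $(V,V)$ with loop $-(\mu+\mu^{-1})$ [7].
- For $F\in GL_n(\mathbb C)$, $n\ge2$, put $d(F)=\operatorname{tr}(F^*F)\operatorname{tr}((F^*F)^{-1})\ge4$. Then $\operatorname{Rep}U_F^+$ is freely generated by an object $V$ with a two-sided dual $V^\dagger$, both loops being $\sqrt{d(F)}$ [1], [24]. For $U_N^+$ one has $d(F)=N^2$.
- If $d(F)=N$, the full tensor subcategory generated by $V\otimes V^\dagger$ is equivalent to $\operatorname{Rep}S_N^+$ [2].

In the first case put $V^\dagger=V$. For a word $w$ in $V$ and $V^\dagger$, the invariants of the corresponding tensor product have dimension $\kappa(w)$, the number of non-crossing pairings of the letters of $w$ in which every letter is paired with its dual.

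**Lemma 2.2.** *Let $M$ be a $B$-bimodule with duality maps as in the first or second description, and let $M_w$ be the tensor product corresponding to a word $w$. If $\dim Z(M_w)\le\kappa(w)$ for all $w$, then $M$ defines an irreducible bundle.*

*Proof.* The data define a tensor functor. It is injective on invariants, since a non-zero morphism out of the unit object splits in $\operatorname{Rep}G$. It is then bijective on invariants by the dimension bound, and fully faithful by duality. ∎

### 2.3. The skew fields of the algebras $\mathcal B(p;q,r)$

If $q=1$ and $r\ne0$, the skew field of $\mathcal B(p;q,r)$ is the Weyl skew field $D_1$ of $\mathcal A$. If $q\ne1$, it is the skew field $D_q$ generated by $u,v$ with $vu=quv$. Throughout, $D$ denotes either $D_1$ or $D_q$ with $q$ transcendental. Its centre is $\mathbb C$. Localizing the Koszul resolution of $\mathcal A$, or of the quantum torus, gives an isomorphism
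$$HH_2(D,L)\cong Z(L),\tag{2.1}$$
natural in the bimodule $L$. This is Van den Bergh duality [23] for the Calabi–Yau algebra $D$. Lauritzen and Thomsen [12] used a bimodule form of this duality to compare left and right duals over such skew fields.

## 3. Integrality of the index

**Lemma 3.1.** *For every algebra homomorphism $\varphi:D\to M_b(D)$, the endomorphism $\operatorname{Tr}\circ\varphi_*$ of $HH_2(D)\cong\mathbb C$ is multiplication by $b$.*

*Proof.* In each case we embed $D$ in an algebra $\Psi$ with a trace $\tau$ and derivations $\delta_1,\delta_2$ such that $\tau\delta_i=0$. Then
$$\psi(f\otimes g\otimes h)=\tau(f\,\delta_2(g)\,\delta_1(h))$$
vanishes on Hochschild boundaries. The functional $\psi\circ\operatorname{Tr}$ is given by the same formula on matrices, with $\tau$ composed with the matrix trace. It suffices to find a cycle $\omega$ such that $\psi(\operatorname{Tr}\varphi_*\omega)=cb$ for all $b$ and $\varphi$, with a fixed $c\neq0$. Indeed, the case $\varphi=\mathrm{id}$ then gives $\psi(\omega)=c$.

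For $D_1$, let $\Psi=\mathbb C((x))((y^{-1}))$ be the algebra of pseudodifferential symbols, and let $\tau$ be the coefficient of $x^{-1}y^{-1}$. As in [10], take $\delta_1=[\log x,-]$ and $\delta_2=[\log y,-]$. The commutator $[\delta_1,\delta_2]$ is the inner derivation defined by $e=[\log x,\log y]\in\Psi$, and $\tau(e)=-1$. Put
$$\omega=1\otimes x\otimes y-1\otimes y\otimes x-1\otimes1\otimes1 .$$
With $X=\varphi(x)$ and $Y=\varphi(y)$,
$$\psi(\operatorname{Tr}\varphi_*\omega)=\tau(\delta_2X\,\delta_1Y-\delta_1X\,\delta_2Y)=\tau(X[e,Y])=\tau(e[Y,X])=-b .$$

For $D_q$, let $\Psi$ be the skew field of iterated Laurent series $\sum c_{ij}u^iv^j$. Let $\tau$ be the constant term, and let $\delta_1,\delta_2$ multiply $u^iv^j$ by $i$ and $j$, respectively. Choose a derivation $d$ of $\mathbb C$ with $d(q)=q$, and apply it to coefficients. Then
$$d(fg)=d(f)g+f\,d(g)+\delta_2(f)\delta_1(g).$$
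Hence the function $\lambda(g)=\tau(g^{-1}dg)$ on $GL_b(\Psi)$ satisfies
$$\lambda(gh)=\lambda(g)+\lambda(h)+\psi((gh)^{-1}\otimes g\otimes h),\qquad \lambda(qg)=\lambda(g)+b .$$
For the cycle $\omega=(vu)^{-1}\otimes v\otimes u-(uv)^{-1}\otimes u\otimes v$, we obtain $\psi(\operatorname{Tr}\varphi_*\omega)=\lambda(\varphi(vu))-\lambda(\varphi(uv))=b$. ∎

**Proposition 3.2.** *Let $M$ be a bimodule over $D$ or over $\mathcal A$, with a two-sided dual and with $\operatorname{End}(M)=\mathbb C$. Then the index of $M$ is the product of its left and right ranks.*

*Proof.* By Lemma 2.1 we may work over $D$. Let $M'$ be the dual. The double complex with terms $M\otimes_{\mathbb C} D^{\otimes i}\otimes_{\mathbb C} M'\otimes_{\mathbb C} D^{\otimes j}$ gives an isomorphism
$$\theta:HH_2(D,M\otimes M')\to HH_2(D,M'\otimes M),$$
and interchanging $M$ and $M'$ replaces $\theta$ by its inverse; cf. [14].

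We have $M\otimes M'=\operatorname{End}_{-D}(M)$, and $\mathrm{coev}$ is the homomorphism $\varphi$ given by the left action. The composite $\mathrm{ev}_*\,\theta\,\mathrm{coev}_*$ is $\varphi_*$ followed by the Morita isomorphism, which is the trace map [13, §1.2]. By Lemma 3.1 it is the right rank of $M$. Likewise $\mathrm{ev}'_*\,\theta^{-1}\,\mathrm{coev}'_*$ is the right rank of $M'$, which is the left rank of $M$.

By (2.1), $\theta$ maps the line $Z(M\otimes M')=\mathbb C\,\mathrm{coev}$ to the line $Z(M'\otimes M)=\mathbb C\,\mathrm{coev}'$. Write $\theta(\mathrm{coev})=\lambda\,\mathrm{coev}'$. The two ranks are then $\lambda\,\mathrm{ev}\circ\mathrm{coev}'$ and $\lambda^{-1}\mathrm{ev}'\circ\mathrm{coev}$, and their product is the index. ∎

The next lemma extends the theorem of [11] from free to projective bimodules. It uses the reduction method of [4], [20].

**Lemma 3.3.** *A finite $\mathcal A$-bimodule that has rank one on one side has rank one on the other.*

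*Proof.* Let the right rank be $1$ and the left rank be $b$. Since $K_0(\mathcal A)=\mathbb Z$, the bimodule is stably free on each side. All these data are defined over a finitely generated subring of $\mathbb C$, which we may take to be smooth over $\mathbb Z$. For a large prime $\ell>b$, we therefore obtain a bimodule $\tilde M$, stably free of the same ranks, over the Weyl algebra with coefficients in $W_2(\overline{\mathbb F}_\ell)$. Let $M$ and $A$ be the reductions modulo $\ell$.

Both $A$ and $\operatorname{End}_{-A}(M)$ are Azumaya algebras of degree $\ell$ over $C=\overline{\mathbb F}_\ell[x^\ell,y^\ell]$. Every $\ell$-dimensional representation of $A$ is irreducible, so the left action of $C$ is scalar in each fibre of $\operatorname{End}_{-A}(M)$. Thus $cm=m\varphi(c)$ for an endomorphism $\varphi$ of $C$. Comparing ranks shows that $\varphi$ is finite of degree $b$.

The formula $\{c,c'\}=[\tilde c,\tilde c']/\ell$, where tildes denote lifts, defines a symplectic Poisson bracket on $C$ [4]. The operators $m\mapsto\tilde cm-m\widetilde{\varphi(c)}$ map $\tilde M$ into $\ell\tilde M$, so any two of them commute. Expanding their commutator gives $\varphi\{c,c'\}=\{\varphi(c),\varphi(c')\}$. Hence $\varphi$ defines a connected finite étale cover of the affine plane. Its Galois closure has degree dividing $b!$, which is prime to $\ell$. The affine plane has no such non-trivial covers, so $b=1$. ∎

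## 4. Temperley–Lieb bimodules

### 4.1. Exponential kernels

Let $R=\overline{\mathbb Q}[\hbar]$, and let $\mathcal A_\hbar$ be the $R$-algebra with generators $x,y$ and relation $yx-xy=\hbar$. For a polynomial $S(s,t)$, put $S^\dagger(s,t)=-S(t,s)$. Let $M_S$ be $R[s,t]$ with the actions
$$x\cdot f=sf,\quad y\cdot f=\hbar f_s+S_sf,\qquad f\cdot x=tf,\quad f\cdot y=-\hbar f_t-S_tf,$$
where subscripts $s,t$ denote derivatives. Thus $M_S=R[s,t]e^{S/\hbar}$.

Fix $a,b\ge2$, and put $m=\max(a,b)$ and $L=m^2+3$. We consider two cases:

- **(I)** $a=b=N$, $S=(st^N-s^Nt)/N=S^\dagger$, and $\Sigma=\{S\}$.
- **(II)** $S=st^b/b-s^at/a+s^{L+1}/(L+1)$, and $\Sigma=\{S,S^\dagger\}$.

Up to terms in one variable, $S^\dagger$ has the form of $S$ with $a$ and $b$ interchanged. Statements about an element of $\Sigma$ refer to its own pair $(a,b)$. The leading terms of $S_s$ in $t$ and of $S_t$ in $s$ show that $M_S$ has a left basis $1,t,\dots,t^{b-1}$ and a right basis $1,s,\dots,s^{a-1}$.

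For a word $w=S_1\cdots S_n$ in $\Sigma$, $n\geq1$, put
$$W=\sum_iS_i(x_{i-1},x_i),\qquad W_i=\partial_iW,\qquad \nabla_i=\hbar\partial_i+W_i .$$
The tensor product of the $M_{S_i}$ is
$$M_w=R[x_0,\dots,x_n]\Big/\sum_{0<i<n}\nabla_iR[x_0,\dots,x_n].$$
The generators $x,y$ act by $x_0,\nabla_0$ on the left and by $x_n,-\nabla_n$ on the right.

**Lemma 4.1.** *$M_{S^\dagger}$ is a two-sided dual of $M_S$, with loops $-a$ and $-b$. The coevaluation in $M_{SS^\dagger}$ is*
$$c_S=\frac{W_1}{x_0-x_2}=x_1^{b-1}-\frac1a\sum_{i+j=a-1}x_0^ix_2^j .$$

*Proof.* Here $W=(x_0-x_2)U$ for a polynomial $U$, and $c_S=\partial_1U$. The identities
$$(x_0-x_2)c_S=\nabla_1(1),\qquad(\nabla_0+\nabla_2)c_S=\nabla_1\big((\partial_0+\partial_2)U\big)$$
show that $c_S$ is central.

In the right basis of $M_S$ and the left basis of $M_{S^\dagger}$, the element $c_S$ has the matrix $C=-J/a+x^{b-1}E_{00}$, where $J$ is the antidiagonal matrix of ones. Its inverse is $-aJ-a^2x^{b-1}E_{a-1,a-1}$. Hence $\phi\mapsto(\phi\otimes1)(c_S)$ is a bijection from the right dual of $M_S$ to $M_{S^\dagger}$, and it is a bimodule map because $c_S$ is central.

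The resulting evaluation sends $t^j\otimes s^i=x_1^{i+j}$ to $(C^{-1})_{ji}$. In particular $\mathrm{ev}(1)=0$ and $\mathrm{ev}(x_1^{a-1})=-a$, so $\mathrm{ev}(c_{S^\dagger})=-a$. Now interchange $S$ and $S^\dagger$. ∎

**Theorem 4.2.** *In both cases, and for every word $w$, the $R$-module $Z(M_w)$ is free of rank at most $\kappa(w)$.*

The proof occupies the next two subsections. The empty word is trivial, so we assume $n\ge1$.

### 4.2. Central elements as functions on walks

Over a field containing $\overline{\mathbb Q}$, a *step of type $S\in\Sigma$* is a pair $(s,t)$. It leads from the point $(s,S_s(s,t))$ to the point $(t,-S_t(s,t))$. Its *reverse* is the step $(t,s)$ of type $S^\dagger$. Put
$$\rho=S_{st}=t^{b-1}-s^{a-1}.$$
Reversing a step changes the sign of $\rho$. The steps of type $S$ from a point $(s,\eta)$ correspond to the roots $t$ of $S_s(s,t)-\eta$, and $\rho$ is the derivative of this polynomial at the root.

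Call a complex step *weakly rising* if $|t|^{b-1}>2^m$ and $|t|^{b-1}\ge|s|^{a-1}$. Call it *rising* if the second inequality is also strict. A rising step has $\rho\neq0$ and $|t|>2$.

**Lemma 4.3.** *A step that follows a weakly rising step, and is not its reverse, is rising.*

*Proof.* Let the steps be $(s,t)$, of type $S$, and $(t,u)$. If the second has type $S^\dagger$, then $s$ and $u$ are distinct roots of the same polynomial, whence
$$t^{b-1}=\frac1a\sum_{i+j=a-1}s^iu^j .$$
Suppose that $|u|^{a-1}\le|t|^{b-1}$. Then no term $s^iu^j$ exceeds the average in modulus, so all terms are equal and non-zero. This forces $u=s$, a contradiction. Thus $|u|^{a-1}>|t|^{b-1}$, as required.

Otherwise we are in case (II), and both steps have the same type. Then
$$st^{b-1}-s^a/a+u^b/b-t^{a-1}u=\pm t^L .$$
We have $|t|>2$ and $|s|\le|t|^m$. If $|u|\le|t|^m$, the left side has modulus at most $4|t|^{m^2}<|t|^L$. Hence $|u|>|t|^m$, and the second step is rising. ∎

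Let $\Omega$ be an algebraic closure of $\overline{\mathbb Q}(\xi,\eta)$. Let $\mathcal T$ be the graph of the points of $\Omega^2$ that can be reached by steps from the *root* $(\xi,\eta)$, a step and its reverse forming one edge. Adjacent points are algebraic over one another. The two coordinates of each vertex are therefore algebraically independent, and exactly $b$ steps of type $S$ leave it, all with $\rho\ne0$.

The graph $\mathcal T$ is a tree. Indeed, consider a non-backtracking walk with first step $(s,t)$. Embed $\Omega$ in $\mathbb C$ over $\overline{\mathbb Q}$ so that $|s|<1$ and $|t|>2^m$. By Lemma 4.3 all the steps are rising, so the walk does not return to its starting point. We write $|v|$ for the distance of a vertex $v$ from the root.

Fix $w$. From now on, a *walk* starts at the root and has steps of types $S_1,\dots,S_n$. Walks are the solutions in $\Omega$ of
$$x_0=\xi,\qquad W_0=\eta,\qquad W_1=\dots=W_{n-1}=0,$$
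and a walk ends at $(x_n,-W_n)$. The ring
$$M_w/\hbar M_w=\overline{\mathbb Q}[x_0,\dots,x_n]/(W_1,\dots,W_{n-1})$$
is free over $\overline{\mathbb Q}[x_0,W_0]$, of rank equal to the number of walks. Consequently it is reduced, and its elements are determined by their values on walks. Moreover, $W_1,\dots,W_{n-1}$ form a regular system of parameters of the localization $\mathcal O_\gamma$ of the polynomial ring at the kernel of evaluation at a walk $\gamma$.

The *symbol* of a central element is its image in $M_w/\hbar M_w$. Let $\Pi(\gamma)$ be the product of the values of $\rho$ on the steps of $\gamma$. The next lemma is an algebraic form of the transport equation of WKB analysis.

**Lemma 4.4.** *A symbol $f$ vanishes on walks that are not closed. If $\gamma$ is closed, then $f(\gamma)^2\in\overline{\mathbb Q}\,\Pi(\gamma)$.*

*Proof.* Represent the central element by a polynomial $T$ with constant term $f$ in $\hbar$. Centrality means that
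$$(x_0-x_n)T=\sum\nabla_iP_i,\qquad(\nabla_0+\nabla_n)T=\sum\nabla_iP_i',$$
where all sums are over $0<i<n$. If $u_i,u_i'$ are the constant terms of $P_i,P_i'$, then
$$(x_0-x_n)f=\sum W_iu_i,\qquad(W_0+W_n)f=\sum W_iu_i' .$$
This proves the first claim.

Let $\gamma$ be closed. Evaluated at $\gamma$, the coefficients of $\hbar$ give
$$\sum\partial_iu_i=0,\qquad(\partial_0+\partial_n)f=\sum\partial_iu_i' .$$
In $\mathcal O_\gamma$, write $x_0-x_n=\sum\alpha_iW_i$ and $W_0+W_n=\sum\beta_iW_i$. By exactness of the Koszul complex, $u_i-\alpha_if=\sum_j\lambda_{ij}W_j$ with $(\lambda_{ij})$ skew-symmetric. As the Hessian of $W$ is symmetric, $\sum\partial_iu_i=\sum\partial_i(\alpha_if)$ at $\gamma$. The same holds for $u_i'$ and $\beta_i$. So at $\gamma$ the symbol satisfies two equations $\theta_jf+\lambda_jf=0$, where the $\lambda_j$ do not depend on $f$ and
$$\theta_1=\sum\alpha_i\partial_i,\qquad\theta_2=\partial_0+\partial_n-\sum\beta_i\partial_i .$$

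Differentiating the identities that define $\alpha_i$ and $\beta_i$ shows that, at $\gamma$,
$$\theta_jW_i=0\quad(0<i<n),\qquad\theta_1x_0=0,\qquad\theta_1W_0=1,\qquad\theta_2x_0=1 .$$
Thus $\theta_1$ and $\theta_2$ induce independent derivations of the residue field of $\mathcal O_\gamma$, which has transcendence degree two. If $f'$ is another symbol with $f'(\gamma)\neq0$, both derivations kill $f(\gamma)/f'(\gamma)$. This ratio therefore lies in $\overline{\mathbb Q}$.

It remains to find a symbol with $f'(\gamma)^2=\pm\Pi(\gamma)$. A closed walk in a tree is built by repeatedly inserting a step followed by its reverse. Starting with $1\in\mathcal A_\hbar$, insert the corresponding elements $c_S$ into the tensor product. Each insertion preserves centrality. It multiplies the value of the symbol by $c_S(s,t,s)=\rho$, and it multiplies $\Pi$ by $-\rho^2$. ∎

### 4.3. Colliding branches

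The *branch* at a vertex consists of that vertex and its descendants. We write $\gamma(i)$ for the vertex that a walk $\gamma$ reaches after $i$ steps.

**Lemma 4.5.** *Let $v_1$ and $v_{-1}$ be distinct children of a vertex $v$, reached by steps of the same type. Let $f$ be a symbol with $f(\gamma)\ne0$. Then there is a walk $\gamma'$ with $f(\gamma')\ne0$ and $|\gamma'(i)|\ge|\gamma(i)|$ for all $i$, which has the following further property. If equality holds for all $i$, then $\gamma'(i)$ lies in the branch at $v_1$ whenever $\gamma(i)$ lies in the branch at $v_1$ or $v_{-1}$, and $\gamma'(i)=\gamma(i)$ at all other times.*

*Proof.* *Step 1: the collision.* Let the two steps be $(s,t_+)$ and $(s,t_-)$. Then $bs^{a-1}=\sum_{i+j=b-1} t_+^it_-^j$, so the coordinates of $v$ are integral over $\overline{\mathbb Q}[t_+,t_-]$. Hence $t_+$ and $t_-$ are algebraically independent, and the coordinates of all vertices are integral over this ring.

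Extend the $(t_+-t_-)$-adic valuation to $\Omega$. Let $O$ be its valuation ring and $\mathfrak m$ its maximal ideal. Embed $O/\mathfrak m$ in $\mathbb C$ over $\overline{\mathbb Q}$ so that $|\bar t_+|>2^m$. Every step of $\mathcal T$ now has a complex reduction.

The reduction $(\bar s,\bar t_+)$ and its reverse have $\rho=0$, and both are weakly rising. Each corresponds to a root of multiplicity exactly two, because $S_{stt}=(b-1)t^{b-2}$. So a vertex that has a step with one of these reductions has exactly two such steps, and the ratio of their values of $\rho$ is congruent to $-1$.

Following these steps in both directions gives a line $(v_j)_{j\in\mathbb Z}$ in $\mathcal T$ through $v_{-1}$, $v_0=v$ and $v_1$. Put $\sigma=\rho(v_0\to v_1)$, a non-zero element of $\mathfrak m$. Since reversal also changes the sign of $\rho$,
$$\rho(v_j\to v_{j+\epsilon})\in\epsilon\,\sigma(1+\mathfrak m),\qquad j\in\mathbb Z,\ \epsilon=\pm1.\tag{4.1}$$

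By Lemma 4.3 and induction on the distance from the line, every step leading away from the line has a rising reduction. For the induction, note that $\rho$ is a unit on such a step and on its reverse. Each of the two is then the only step at its initial vertex with that type and reduction.

Let $\mathcal T_j$ be the component of $v_j$ after the edges of the line are deleted. Simple roots lift uniquely, so for $j\equiv j'\pmod2$ there is an isomorphism $\mathcal T_j\to\mathcal T_{j'}$ that sends $v_j$ to $v_{j'}$ and preserves types and reductions. The root lies in $\mathcal T_0$.

*Step 2: the walks with a given reduction.* By Lemma 4.4 the walk $\gamma$ is closed, so it takes an even number $2k$ of steps along the line. If $k=0$, take $\gamma'=\gamma$. In general, the walks with the same reduction as $\gamma$ are the walks $\gamma_\epsilon$, $\epsilon\in\{\pm1\}^{2k}$. Here $\gamma_\epsilon$ takes its steps along the line in the directions $\epsilon_1,\dots,\epsilon_{2k}$, and copies the other steps of $\gamma$ by the above isomorphisms. It is closed only if $\sum\epsilon_i=0$.

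By Lemma 4.4 and (4.1), either $f(\gamma_\epsilon)=0$ or $f(\gamma_\epsilon)/\sigma^k$ is a unit. Let $\Phi(\epsilon)\in\mathbb C$ be the reduction of $f(\gamma_\epsilon)/\sigma^k$. Then $\Phi(\epsilon)\neq0$ exactly when $f(\gamma_\epsilon)\ne0$.

*Step 3: $\Phi$ has degree at most $k$.* For a monic polynomial $P$ with distinct roots and any polynomial $g$, the sum of $g/P'$ over the roots of $P$ is a polynomial in the coefficients of $g$ and $P$. Applying this to $x_n,\dots,x_1$ in turn gives
$$\sum_{\beta}\frac{g(\beta)}{\Pi(\beta)}\in O\qquad\text{for all }g\in O[x_1,\dots,x_n],\tag{4.2}$$
where the sum is over all walks.

Choose $e\in O[x_1,\dots,x_n]$ whose reduction is $1$ on the walks $\gamma_\epsilon$ and $0$ on all other walks. Let $\rho_i$, $1\le i\le 2k$, be the polynomial $\rho$ in the variables of the $i$-th step of $\gamma$ along the line. For $I\subseteq\{1,\dots,2k\}$ with $|I|<k$, apply (4.2) to $g=e^lf\prod_{i\in I}\rho_i$. For large $l$, the terms of the other walks lie in $O$.

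Multiply by $\sigma^{k-|I|}\in\mathfrak m$ and reduce modulo $\mathfrak m$. The steps off the line contribute a non-zero factor independent of $\epsilon$, so (4.1) yields
$$\sum_\epsilon\Phi(\epsilon)\prod_{i\notin I}\epsilon_i=0 .$$
Hence $\Phi$ is a multilinear polynomial of degree at most $k$.

*Step 4: straightening.* Write $\gamma=\gamma_\epsilon$. Lemma A.1 gives $\epsilon'$ with $\Phi(\epsilon')\neq0$ whose partial sums are at least the absolute values of those of $\epsilon$. Put $\gamma'=\gamma_{\epsilon'}$.

Suppose that $\gamma(i)\in\mathcal T_j$ and $\gamma'(i)\in\mathcal T_{j'}$. Then $j'\ge|j|$, and the two vertices lie at the same distance $d$ from the line. A vertex of $\mathcal T_j$ at distance $d$ from the line has distance $|v|+|j|+d$ from the root if $j\ne0$, and at most $|v|+d$ if $j=0$. So $|\gamma'(i)|\ge|\gamma(i)|$, with equality only if $j'=|j|$. In that case $\gamma'(i)=\gamma(i)$ if $j=0$, and $\gamma'(i)$ lies in the branch at $v_1$ otherwise. ∎

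*Proof of Theorem 4.2.* The module $M_w$ is free over $R$, and $Z(M_w)$ is a saturated submodule. It is therefore free, and its rank is the dimension of the space of symbols.

At each vertex, choose one *preferred* child of each type. The vertices reached from the root through preferred children form a subtree $\mathcal T^\circ$. At each step, a walk in $\mathcal T^\circ$ either passes to the preferred child of the prescribed type or returns to the parent. Pairing each outward step with the step that undoes it identifies the closed walks in $\mathcal T^\circ$ with the pairings counted by $\kappa(w)$. It is thus enough to show that a non-zero symbol $f$ is non-zero on some walk in $\mathcal T^\circ$.

Among the walks with $f(\gamma)\ne0$, consider those that maximize $\sum_i|\gamma(i)|$. Let $\nu_d$ be the number of times $i$ at which $|\gamma(i)|=d$ and $\gamma(i)$ is not a preferred child. Choose one of these walks with $(\nu_1,\nu_2,\dots)$ lexicographically minimal.

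Suppose that $\gamma$ visits a non-preferred child $v_{-1}$ at depth $d$, and let $v_1$ be its preferred sibling of the same type. Apply Lemma 4.5. By maximality, $|\gamma'(i)|=|\gamma(i)|$ for all $i$. At depths at most $d$, the only change is that visits to $v_{-1}$ become visits to $v_1$. So $\nu_1,\dots,\nu_{d-1}$ are unchanged and $\nu_d$ decreases. This contradiction shows that $\gamma$ lies in $\mathcal T^\circ$. ∎

Specializing $\hbar$ to a transcendental complex number is a flat base change, and it turns $\mathcal A_\hbar$ into $\mathcal A$. Theorem 4.2 therefore gives $\mathcal A$-bimodules with $\dim Z(M_w)\le\kappa(w)$. In case (I), $S$ is homogeneous and $\hbar$ can be absorbed by rescaling $x$. The bound then holds for $\hbar=1$, and hence also over $\mathbb Q$.

### 4.4. The $q$-deformation

**Proposition 4.6.** *For transcendental $q$ and $N\ge2$, there is a dual pair $(M,M)$ of $D_q$-bimodules with loop $-N$ and with $\dim Z(M_w)\le\kappa(w)$ for all $w$.*

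*Proof.* Put $R=\mathbb Q[[h]]$, $K=\mathbb Q((h))$ and $q=1+h$. Embed $K$ in $\mathbb C$ so that $q$ becomes the given number. Let $A_q$ be the $R$-algebra with relation $yx-qxy=1$. Its skew field $D_K$ is generated over $K$ by $x$ and $z=1+hxy$, which satisfy $zx=qxz$.

The elements of $A_q\setminus hA_q$ form an Ore set, as one sees by cancelling powers of $h$ in an Ore relation. The localization $\Lambda$ is a non-commutative discrete valuation ring. Its residue ring is the Weyl skew field over $\mathbb Q$, and $\Lambda[h^{-1}]=D_K$. Let $\bar M$ be the bimodule of case (I), with $\hbar=1$, over this residue ring.

Let $E(u)=\sum u^n/[n]_q!$, so that $E(qu)=(1+hu)E(u)$. Put $\alpha=st^N/N$ and $\beta=s^Nt/N$, and define
$$e_j=\frac{E(q^{-j}\alpha)}{E(q^j\beta)},\qquad M_q=\bigcup_{j\ge0}R[s,t]e_j\subset R[[s,t]].$$
The union is increasing. It is stable under the substitutions $T_s^{\pm1}$ and $T_t^{\pm1}$, where $T_s$ multiplies $s$ by $q$ and $T_t$ multiplies $t$ by $q$. It is an $A_q$-bimodule, with $x$ acting by $s$ on the left and by $t$ on the right, and with
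$$y\cdot f=\frac{(T_s-1)f}{hs},\qquad f\cdot y=\frac{(T_t^{-1}-1)f}{ht}.$$
Its reduction modulo $h$ is $\mathbb Q[s,t]e^S$. The element $z$ acts by $T_s$ on the left and by $q^{-1}T_t^{-1}$ on the right.

We first show that $D_K\otimes_{A_q}M_q$ has dimension at most $N$. Consider the submodule of $K(s)\otimes_{R[s]} M_q$ generated by $e_0$ over $K(s)[T_s^{\pm1}][t]$. Using $T_s^je_0$ and $T_s^{-j}e_0$, one sees that it contains $P(\alpha)e_j$ and $P'(\beta)e_j$ for some polynomials $P,P'$ with constant term $1$. As $P(\alpha)$ and $P'(\beta)$ are coprime in $K(s)[t]$, it contains $e_j$. So $e_0$ is a generator. It satisfies the relation
$$\prod_{i=0}^{N-1}(1+hq^i\beta)\,T_se_0=(1+h\alpha)e_0,$$
which has degree $N$ in $t$. This proves the bound, and the same argument applies on the right.

The module $\mathcal M=\Lambda\otimes_{A_q}M_q$ is torsion-free and has reduction $\bar M$, of dimension $N$. Lifts of a basis of $\bar M$ are independent. By the bound, they span $\mathcal M$ after $h$ is inverted, and so they form a basis of $\mathcal M$. Elements of $A_q\setminus hA_q$ act invertibly on the right of $\bar M$, and hence on the right of $\mathcal M$. By symmetry, $\mathcal M$ is a $\Lambda$-bimodule, free of rank $N$ on each side.

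Next we deform the coevaluation. The bimodule $M_q\otimes_{A_q}M_q$ is the quotient of
$$\mathcal N=\bigcup_jR[x_0,x_1,x_2]\,e_j(x_0,x_1)e_j(x_1,x_2)$$
by the image of $\Delta=(T_1-1)/(hx_1)$, where $T_i$ multiplies $x_i$ by $q$. The series $G=e_0(x_0,x_1)e_0(x_1,x_2)$ equals $1$ when $x_0=x_2$. Hence $c=\Delta G/(x_0-x_2)$ and $G'=(T_0T_2-1)G/(x_0-x_2)$ lie in $\mathcal N$. The identities
$$(x_0-x_2)c=\Delta G,\qquad(qT_0T_2-1)c=\Delta G'$$
show that the class of $c$ commutes with $x$ and $z$. So $c$ is central in $\mathcal M\otimes\mathcal M$. It reduces to $c_S$, and its matrix is therefore invertible over $\Lambda$. As in Lemma 4.1, $(\mathcal M,\mathcal M)$ is a dual pair. Its loop $\delta\in R$ is congruent to $-N$ modulo $h$.

The $R$-module $Z(\mathcal M_w)$ is $h$-adically separated, and its reduction embeds in $Z(\bar M_w)$. The latter has dimension at most $\kappa(w)$, by Theorem 4.2 and Lemma 2.1. Since $R$ is complete, $Z(\mathcal M_w)$ is generated by at most $\kappa(w)$ elements.

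Now invert $h$ and extend scalars to $\mathbb C$. The algebra $D_K\otimes_K\mathbb C$ is a simple noetherian domain with skew field $D_q$. Lemma 2.1 gives a $D_q$-bimodule $M$ that satisfies the required bounds. In particular $\operatorname{End}(M)=\mathbb C$, so $\delta^2=N^2$ by Proposition 3.2. Hence $\delta=-N$. ∎

## 5. Structure groups of irreducible bundles

**Theorem 5.1.**

1. *Let $B$ be the Weyl algebra $\mathcal A$, or the skew field of an algebra $\mathcal B(p;q,r)$ with $q$ transcendental or with $q=1$, $r\ne0$. For $0<\mu\le1$, an irreducible principal $SU_\mu(2)$-bundle over $B$ exists if and only if $\mu+\mu^{-1}$ is an integer.*
2. *The Jones indices of $\mathcal A$-bimodules with scalar endomorphisms and a two-sided dual are exactly $1$ and the composite integers.*
3. *An irreducible principal $U_F^+$-bundle over $\mathcal A$ exists if and only if $d(F)$ is a composite integer.*
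4. *For every composite $N$, there is an irreducible principal $S_N^+$-bundle over $\mathcal A$.*

*Proof.* (1) Given a bundle, the bimodule associated with the fundamental representation has scalar endomorphisms and index $(\mu+\mu^{-1})^2$. Being self-dual, it has the same rank $N$ on both sides. Proposition 3.2 gives $\mu+\mu^{-1}=N$.

Conversely, let $\mu+\mu^{-1}=N$. Over $\mathcal A$, the bimodule of case (I) satisfies the hypotheses of Lemma 2.2, by Lemma 4.1 and Theorem 4.2. Lemma 2.1 transfers this to $D_1$. Over $D_q$, use Proposition 4.6.

(2) By Proposition 3.2 and Lemma 3.3, an index is either $1$ or a product $ab$ with $a,b\ge2$. The bimodule $\mathcal A$ has index $1$. In case (II), $\operatorname{End}(M_S)\cong Z(M_{SS^\dagger})$ is one-dimensional by Theorem 4.2, and the index of $M_S$ is $ab$ by Lemma 4.1.

(3) Necessity follows from (2), because $d(F)\ge4$ is the index of the fundamental associated bimodule. If $d(F)=ab$ with $a,b\ge2$, take the bimodules of case (II). Rescale one coevaluation and its evaluation so that both loops become $\sqrt{ab}$, and apply Theorem 4.2 and Lemma 2.2.

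(4) Restrict the fully faithful functor of (3), with $d(F)=N$, to the subcategory generated by $V\otimes V^\dagger$. ∎

**Example 5.2.** For $N=2$ we have $S=((s-t)^3-s^3+t^3)/6$. Up to automorphisms of $\mathcal A$, the bimodule is the one defined by the Airy connection, and the structure group is classical. For $N=3$, the bimodule $\mathbb C[s,t]\exp(st^3-s^3t)$ is free of rank three on each side. The centre of its $2k$-th tensor power has dimension $\frac1{k+1}\binom{2k}k$. The structure group is $SU_\mu(2)$ with $\mu=(3-\sqrt5)/2$.

**Remark 5.3.** By Lemma 2.1, the necessity in Theorem 5.1(1) also holds over every simple algebra $\mathcal B(p;1,r)$ itself. For generalized Weyl algebras other than $\mathcal A$, existence is proved here only over the skew field. We do not treat algebraic $q\neq1$, negative $\mu$, or $S_N^+$ for prime $N$.

## Appendix A. Functions of low degree on a cube

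Every function on $\{\pm1\}^{2k}$ is given by a unique multilinear polynomial. The following lemma was used in the proof of Lemma 4.5.

**Lemma A.1.** *Let $\Phi:\{\pm1\}^{2k}\to\mathbb C$ have degree at most $k$ and vanish whenever $\sum\epsilon_i\neq0$. If $\Phi(\epsilon)\ne0$, then there is $\epsilon'$ with $\Phi(\epsilon')\neq0$ and*
$$\epsilon_1'+\dots+\epsilon_i'\ge|\epsilon_1+\dots+\epsilon_i|\qquad\text{for all }i .$$

*Proof.* Identify the space of functions with $(\mathbb C^2)^{\otimes2k}$, where the $i$-th factor has basis $1,\epsilon_i$. Let $\mathfrak{sl}_2$ act so that the raising operator $E$ sends $1$ to $\epsilon_i$ and the lowering operator $F$ sends $\epsilon_i$ to $1$. Functions homogeneous of degree $d$ have weight $2d-2k$, and multiplication by $\sum\epsilon_i$ is $E+F$.

If $\Phi\neq0$, then $(E+F)\Phi=0$ shows that its top homogeneous component is a highest weight vector. Its weight is at most zero, so it has degree $k$ and is invariant. Subtracting this component and repeating the argument shows that $\Phi$ is invariant. By the theorem of Rumer, Teller and Weyl [16],
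$$\Phi=\sum_\pi\lambda_\pi\Phi_\pi,\qquad\Phi_\pi=\prod_{(i<j)\in\pi}(\epsilon_i-\epsilon_j),$$
where $\pi$ runs over the non-crossing pairings.

Let $h_\pi(i)$ be the number of pairs of $\pi$ with exactly one element at most $i$. The function $h_\pi$ determines $\pi$. If $\Phi_\pi(\epsilon)\ne0$, then $|\epsilon_1+\dots+\epsilon_i|\le h_\pi(i)$ for all $i$.

Choose $\pi$ with $\lambda_\pi\Phi_\pi(\epsilon)\ne0$. Then choose $\pi'$ with $h_{\pi'}$ maximal subject to $\lambda_{\pi'}\ne0$ and $h_{\pi'}\ge h_\pi$. Let $\epsilon'$ have partial sums $h_{\pi'}$. Any $\pi''$ with $\Phi_{\pi''}(\epsilon')\neq0$ satisfies $h_{\pi''}\ge h_{\pi'}$. By maximality, $\Phi(\epsilon')=\lambda_{\pi'}2^k\ne0$. ∎
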